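# A short proof of the Díaz–Kim theorems on grafting rays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Díaz and Kim found the limits of grafting rays in the Thurston boundary, for weighted multicurves and for maximal uniquely ergodic laminations. They also showed that a multicurve grafting ray stays within bounded distance of a Teichmüller ray. We prove these results directly from the inserted cylinders, using the Cauchy–Schwarz inequality, the Schwarz and collar lemmas, and one isotopy.

## 1. Introduction

Let $S$ be an oriented surface of finite type, possibly with punctures, with $\chi(S)<0$. Let $\mathcal T$ be its Teichmüller space, $d$ the Teichmüller distance, and $\mathcal{ML}$ the space of compactly supported measured laminations. Write $\ell_Y$ for hyperbolic length on $Y\in\mathcal T$ and $i(\cdot,\cdot)$ for intersection number. A *curve* is an essential, non-peripheral simple closed curve.

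A *weighted multicurve* is a sum $\lambda=\sum_{j=1}^k c_j\gamma_j$ of disjoint, pairwise non-homotopic curves with weights $c_j>0$. The *grafted surface* $\operatorname{gr}_\lambda X$ is obtained by cutting $X\in\mathcal T$ along each geodesic $\gamma_j$ and inserting a Euclidean cylinder of height $c_j$, without twisting. Grafting is extended to all of $\mathcal{ML}$ by continuity [KT].

A nonzero $\lambda\in\mathcal{ML}$ is *maximal* if its support is not properly contained in the support of another measured lamination. It is *uniquely ergodic* if every measured lamination with the same support is a multiple of it.

Let $q$ be the quadratic differential on $X$ with vertical foliation $\lambda$ [HM, St]. The *Teichmüller ray* $(G_t)_{t\ge0}$ from $X$ in the direction $\lambda$ is obtained by replacing the flat coordinates $u+iv$ of $q$ by $(1+t)u+iv$.

**Theorem** (Díaz–Kim [DK]). *Let $X\in\mathcal T$.*

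**(a)** *If $\lambda$ is maximal and uniquely ergodic, then $\operatorname{gr}_{t\lambda}X\to[\lambda]$ in the Thurston compactification as $t\to\infty$.*

**(b)** *If $\lambda=\sum c_j\gamma_j$ is a weighted multicurve, then $\operatorname{gr}_{t\lambda}X\to[\sum\gamma_j]$.*

**(c)** *If $\lambda$ is a weighted multicurve, then $\sup_{t\ge0}d(\operatorname{gr}_{t\lambda}X,G_t)<\infty$.*

Parts (a) and (b) are Theorem A of [DK]. Part (c) is Theorem B in the precise form proved there, with the same base point and parametrization.

### Previous proofs

Díaz and Kim deduce (a) from a length inequality of McMullen [Mc], which rests on the Thurston metric of a projective structure. For (b) they also use the broken-arc estimate of Díaz and Series [DS], two-sided bounds on the lengths of the curves of a pants decomposition, and bounds on the twisting about those curves. For (c) they add Masur's analysis of hyperbolic metrics along Strebel rays [Ma2] and Minsky's product regions theorem [Mi].

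Two stronger results came later, and we do not reprove them.

- Choi, Dumas and Rafi [CDR] proved (c) for all laminations. After normalizing the parameter, their constant depends only on $S$ and the thickness of $X$. They use rectangle decompositions, a Lipschitz theorem for grafting, and Rafi's fellow-travelling theorem.
- Gupta [G1, G2] proved that every grafting ray is asymptotic to a Teichmüller ray, in general from a different base point.

Gupta's multicurve argument ([G1, §5]; see also [G3]) is the shortest alternative route to (b) and (c) that I know. It passes to the infinitely grafted surface and takes a Strebel differential with double poles there. It then modifies a conformal map by quasiconformal interpolation and corrects the marking. To obtain (b) and (c) this way, one still needs Masur's theorems on the limits of Strebel rays [Ma2] and on the distance between them [Ma1].

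### What is new

The contribution is the proof, chiefly that of (b) and (c).

- For (b), the collar lemma gives a lower bound on length that holds whatever the twisting is. One test curve matches this bound up to an additive constant. So twisting never has to be estimated, and no pants decomposition or lower bound on the length of $\gamma_j$ is needed. The estimate is uniform as the weights tend to infinity independently.
- For (c), both rays arise by inserting cylinders into the same surface $X$ along isotopic curves. One diffeomorphism of $X$ then compares them for all $t$. No length estimate, product regions theorem, limit surface, interpolation lemma or change of base point is needed.
- For (a), we keep the compactness argument of [DK] and replace the Thurston metric by a length–area computation. Projective structures therefore play no role in the proofs.

The individual devices are known. Inequality (2) below is a consequence of Tanigawa's extremal length bound [Ta], although we prove it directly. The test curve in §4 is the one used for dual curves in [DK, Proposition 3.5]. Comparing Strebel rays by maps that stretch cylinders goes back to Masur [Ma1]. Insertion of cylinders along analytic curves was studied by Fortier Bourque [FB], who applied the Schwarz and collar lemmas to them in proving that twist coordinates converge.

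## 2. Preliminaries

Put $\mathbb T=\mathbb R/\mathbb Z$. Cylinders $I\times\mathbb T$ carry the complex coordinate $z=x+iy$. We use the following textbook facts.

**Schwarz lemma.** An inclusion of hyperbolic Riemann surfaces does not increase the lengths of paths. The hyperbolic metric of $(0,m)\times\mathbb T$ is
$$\frac{\pi\,|dz|}{m\sin(\pi x/m)}.$$

**Collar lemma** [Bu, Theorems 4.1.1 and 4.4.6]. Disjoint simple closed geodesics $\gamma_j$ on $Y\in\mathcal T$ have disjoint embedded collars of half-widths $w_j=\log\coth(\ell_Y(\gamma_j)/4)$.

**Homotopy implies isotopy** [FM, Propositions 1.10 and 1.11, Lemma 2.9]. Let $(\gamma_j)$ and $(\sigma_j)$ be two multicurves, given by smooth embeddings $\mathbb T\to X$, with $\gamma_j$ homotopic to $\sigma_j$. Then some diffeomorphism $f$ of $X$, isotopic to the identity and equal to it outside a compact set, satisfies $f\circ\gamma_j=\sigma_j$ for all $j$. (The parametrizations can be matched because every orientation-preserving diffeomorphism of $\mathbb T$ is isotopic to the identity.)

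**Thurston's compactification** [FLP, Bo]. Weighted curves are dense in $\mathcal{ML}$. The length $\ell_Y(\mu)$ is continuous in $(Y,\mu)$ and positive for $\mu\ne0$. The space $\mathcal T\cup\mathcal{PML}$ is a closed ball. A sequence $Y_n\in\mathcal T$ converges to $[\nu]$ if and only if there are $\varepsilon_n\to0$ with $\varepsilon_n\ell_{Y_n}(\mu)\to i(\mu,\nu)$ for all $\mu\in\mathcal{ML}$. It suffices to check this for curves $\mu$.

**Cylinder decomposition** [St, §21]. If the vertical foliation of $q$ is $\sum c_j\gamma_j$, then cutting along the critical vertical leaves gives one flat cylinder for each $j$. Its vertical leaves are closed and homotopic to $\gamma_j$.

### Notation for inserting cylinders

Let $\sigma=(\sigma_j)$ be a multicurve given by real-analytic embeddings $\sigma_j:\mathbb T\to X$, and let $m=(m_j)$ with $m_j>0$. Cut $X$ along each $\sigma_j$ and insert $[0,m_j]\times\mathbb T$, gluing $(0,y)$ to the left copy of $\sigma_j(y)$ and $(m_j,y)$ to the right copy. Call the result $X(\sigma,m)$.

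This is a Riemann surface. Indeed, $\sigma_j$ extends to a conformal embedding of some $(-\epsilon,\epsilon)\times\mathbb T$, and we have replaced that annulus by $(-\epsilon,m_j+\epsilon)\times\mathbb T$. The *collapsing map*
$$p_\sigma:X(\sigma,m)\to X$$
sends $(x,y)$ in the $j$-th cylinder to $\sigma_j(y)$ and is the identity elsewhere. It is homotopic to a homeomorphism, which defines the marking of $X(\sigma,m)$.

If $\lambda=\sum c_j\gamma_j$ and $\gamma=(\gamma_j)$ denotes the geodesics of $X$ parametrized at constant speed, then by definition
$$\operatorname{gr}_{t\lambda}X=X(\gamma,m),\qquad m_j=\frac{t\,c_j}{\ell_X(\gamma_j)}.\tag{1}$$

The next three sections are independent of one another.

## 3. Proof of (a)

We first show that for all $\lambda\in\mathcal{ML}$ and $t>0$,
$$\ell_{\operatorname{gr}_{t\lambda}X}(\lambda)^2\le\frac{2\pi|\chi(S)|\,\ell_X(\lambda)}{t}.\tag{2}$$
By density and continuity we may assume that $\lambda=c\gamma$ is a weighted curve. Let $\rho|dz|$ be the hyperbolic metric of $Y=\operatorname{gr}_{t\lambda}X$ on the inserted cylinder $[0,m]\times\mathbb T$. Each circle $\{x\}\times\mathbb T$ has length at least $\ell_Y(\gamma)$. By Cauchy–Schwarz and Gauss–Bonnet,
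$$m\,\ell_Y(\gamma)^2\le\int_0^m\Big(\int_{\mathbb T}\rho\,dy\Big)^2dx\le\int_0^m\!\!\int_{\mathbb T}\rho^2\,dy\,dx\le2\pi|\chi(S)|.$$
Since $m=tc/\ell_X(\gamma)=tc^2/\ell_X(\lambda)$, this is (2).

Now let $\lambda$ be maximal and uniquely ergodic. By compactness it suffices to show that if $t_n\to\infty$ and $Y_n=\operatorname{gr}_{t_n\lambda}X$ converges, then the limit is $[\lambda]$. By (2), $\ell_{Y_n}(\lambda)\to0$, so the limit is not in $\mathcal T$. It is therefore some $[\nu]\in\mathcal{PML}$, and
$$i(\lambda,\nu)=\lim\varepsilon_n\ell_{Y_n}(\lambda)=0.$$
Thus no leaf of $\nu$ crosses a leaf of $\lambda$, and $\lambda+\nu$ is a measured lamination. By maximality it has the same support as $\lambda$. By unique ergodicity it is a multiple of $\lambda$. Hence $[\nu]=[\lambda]$. ∎

## 4. Proof of (b)

**Proposition.** *Fix $X$ and a geodesic multicurve $\gamma=(\gamma_j)$. For each curve $\alpha$ there is a constant $C_\alpha$ such that, whenever all $m_j\ge4$, the surface $Y=X(\gamma,m)$ satisfies*
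$$0\;\le\;\ell_Y(\alpha)-2\sum_j i(\alpha,\gamma_j)\log m_j\;\le\;C_\alpha.\tag{3}$$

*Proof of the lower bound.* The middle circle of $(0,m_j)\times\mathbb T$ has length $\pi/m_j$ in the hyperbolic metric of that cylinder. By the Schwarz lemma, $\ell_Y(\gamma_j)\le\pi/m_j$. Since $\coth s\ge1/s$, the collar about the geodesic representative of $\gamma_j$ in $Y$ has half-width
$$w_j\ge\log(4m_j/\pi)\ge\log m_j.$$
The geodesic representative of $\alpha$ crosses this collar from side to side $i(\alpha,\gamma_j)$ times. Each crossing has length at least $2w_j$, and the collars are disjoint. This gives the lower bound.

*Proof of the upper bound.* Fix a smooth representative $a\subset X$ of $\alpha$ that meets each $\gamma_j$ transversely in exactly $i(\alpha,\gamma_j)$ points. For instance, take the geodesic, or a parallel copy if $\alpha$ is one of the $\gamma_j$. Then $p_\gamma^{-1}(a)$ represents $\alpha$ in $Y$. It consists of $a$ with a segment $[0,m_j]\times\{y\}$ inserted at each crossing. We divide it into the *middle segments* $(1,m_j-1)\times\{y\}$ and the *remainder*.

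By the Schwarz lemma for the cylinder, the length in $Y$ of a middle segment is at most
$$\int_1^{m_j-1}\frac{\pi\,dx}{m_j\sin(\pi x/m_j)}=2\log\cot\frac{\pi}{2m_j}\le2\log m_j,$$
where we used $\cot s\le 1/s$. There are $i(\alpha,\gamma_j)$ middle segments in the $j$-th cylinder.

The remainder is a finite union of compact, piecewise smooth paths in the open set
$$U=Y\setminus\bigcup_j\big([2,m_j-2]\times\mathbb T\big).$$
This set is $X$ cut along $\gamma$, with a half-open cylinder of height $2$ attached to each boundary circle. So neither the Riemann surface $U$ nor the remainder inside it depends on $m$. Let $C_\alpha<\infty$ be the length of the remainder in the hyperbolic metrics of the components of $U$. By the Schwarz lemma for $U\subset Y$, its length in $Y$ is at most $C_\alpha$. Adding the two estimates gives the upper bound. ∎

By (1), $\log m_j=\log t+O(1)$ along the grafting ray. So (3) gives, for every curve $\alpha$,
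$$\ell_{\operatorname{gr}_{t\lambda}X}(\alpha)=2\,i\Big(\alpha,\sum_j\gamma_j\Big)\log t+O(1)\qquad(t\to\infty).$$
Dividing by $2\log t$ proves (b). ∎

## 5. Proof of (c)

**The Teichmüller ray also inserts cylinders into $X$.** Rescale the $j$-th cylinder of $q$ to be $(0,M_j)\times\mathbb T$, with vertical leaves $\{x\}\times\mathbb T$. Let $\sigma_j(y)=(M_j/2,y)$ be its middle circle. After replacing $z$ by $M_j-z$ if necessary, $\sigma_j$ is homotopic to $\gamma_j$ as an oriented curve.

The surface $G_t$ is obtained by lengthening each cylinder to $(0,(1+t)M_j)\times\mathbb T$ and keeping the boundary identifications. Inserting a cylinder of height $tM_j$ along each $\sigma_j$ produces the same surface. The markings agree too: the stretch map followed by $p_\sigma$ changes only the $x$-coordinate in each cylinder and fixes the boundary, so it is homotopic to the identity. Thus, for $t>0$,
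$$G_t=X(\sigma,tM).\tag{4}$$

The ratio of the heights of the $j$-th inserted cylinders in (4) and (1) is
$$r_j=M_j\,\ell_X(\gamma_j)/c_j,$$
which does not depend on $t$.

**The comparison map.** Since homotopy implies isotopy, we can fix a diffeomorphism $f$ of $X$, isotopic to the identity and equal to it outside a compact set, with $f\circ\gamma_j=\sigma_j$ for all $j$. By compactness, its maximal dilatation $K(f)$ is finite. For $t>0$ define
$$F_t:\operatorname{gr}_{t\lambda}X\to G_t,\qquad
F_t=\begin{cases}(x,y)\mapsto(r_jx,\,y)&\text{on the $j$-th inserted cylinder,}\\ f&\text{elsewhere.}\end{cases}$$

Because $f$ preserves orientation, it sends the left and right copies of $\gamma_j(y)$ to the left and right copies of $\sigma_j(y)$, respectively. So the two formulas agree on the boundary circles, and $F_t$ is a piecewise smooth homeomorphism. It respects the markings because $p_\sigma\circ F_t=f\circ p_\gamma$ and $f$ is isotopic to the identity.

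The dilatation of $F_t$ is $\max(r_j,1/r_j)$ on the $j$-th cylinder and at most $K(f)$ elsewhere. Therefore
$$d(\operatorname{gr}_{t\lambda}X,G_t)\le\tfrac12\log\max_j\{K(f),\,r_j,\,1/r_j\}\qquad\text{for all }t>0.$$
At $t=0$ both surfaces equal $X$. This proves (c), with a constant that depends on $X$ and $\lambda$, as in [DK]. ∎

## 6. Two consequences of the length estimate

1. The weights enter (3) only through their logarithms, which explains why they disappear from the limit in (b). For any $a_j>0$, the same estimate shows that grafting $X$ along $\sum t^{a_j}\gamma_j$ gives a path converging to $[\sum a_j\gamma_j]$.

2. The proof of (3) applies to $X(\sigma,m)$ without change, using the representative $f(a)$ in place of $a$. By (4), it also proves Masur's theorem [Ma2] that the Strebel ray $G_t$ converges to $[\sum\gamma_j]$.
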